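\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{THE SURFACE ENERGY OF THE SMECTIC-NEMATIC INTERFACE AT FINITE TORQUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anchoring produced by a wall-induced smectic layer is derived from the
one-dimensional de Gennes free energy, at and above the smectic-nematic
transition temperature $T^*$, without linearizing in the torque. The
equilibrium is proved to be unique, and equivalent to strong anchoring on a
plane at a distance $L$ from the wall. Near $T^*$ and for small torques, $L$
is a universal function of temperature and torque, from which the anchoring
strength of the substrate drops out. The $(T-T^*)^{1/2}$ law proposed earlier
for the surface energy is recovered, with its exact amplitude, but only at
vanishing torque. At $T^*$ the length $L$ varies as the inverse square root
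of the torque, and the surface energy is cubic in the tilt angle. The
amplitude of this law is bounded on both sides for every material, and is
found exactly in the extreme type-I limit.
\end{abstract}

\maketitle

A nematic liquid crystal transmits torques, and a wall that orients it has to
balance them. The response of the wall is usually described by a surface
energy quadratic in the tilt of the director, or equivalently by an
extrapolation length~\cite{book,Jerome}. A homeotropic wall also arranges the
molecules in layers, and this smectic order penetrates farther into the
sample as the smectic-nematic transition is
approached~\cite{AlsNielsen,presmectic}. Since the layers resist tilt, they
modify the Fr\'eedericksz threshold~\cite{Rosenblatt,Zakharov} and the
orientation selected by the wall~\cite{Stelzer,Shioda}.

Evangelista, Fontanini, Malacarne and Mendes~\cite{EFMM} represented this
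region by a layer of thickness $b$, stiffer than the nematic by a factor
$\alpha$, followed by a zone of thickness $\varepsilon$ in which the elastic
constant decreases linearly to its nematic value $K$. They obtained a surface
energy $\beta=\lambda(\alpha)K/\varepsilon$. Identifying $\varepsilon$ with
the correlation length $\xi$, they concluded that
$\beta\propto(T-T^*)^{1/2}$. In that model $b$, $\varepsilon$ and $\alpha$ are
inputs, and the smectic order does not react to the distortion. However, bend
melts a smectic~\cite{analogy,Wang}, and the surface layer is most fragile
precisely near $T^*$.

The aim of this paper is to obtain the surface energy when the smectic profile
and the director are determined together. The main result is
Eq.~(\ref{main}), which states that all walls inducing smectic order share the
same singular anchoring law near $T^*$. This law is made explicit by
Eqs.~(\ref{limits}), (\ref{elliptic}) and (\ref{cbounds}). It contains the
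temperature dependence of Ref.~\cite{EFMM} as a limiting case, and it shows
that this dependence is cut off by any nonzero torque.

Let the sample occupy $z>0$, with layers parallel to the wall. We denote by
$\psi(z)$ the smectic amplitude, by $\phi(z)$ the tilt angle, assumed small,
and by $\tau>0$ the torque per unit area applied far from the wall. The de
Gennes free energy~\cite{analogy} per unit area, at fixed torque and with the
bulk part subtracted, is
\begin{eqnarray}
F&=&\int_0^\infty\Big[a\psi^2+\frac B2\psi^4+C_\parallel\psi'^2
+C_\perp q^2\psi^2\phi^2+\frac K2\Big(\phi'-\frac\tau K\Big)^2\Big]dz
\nonumber\\
&&+\frac W2\phi(0)^2-\tau\phi(0).\label{F}
\end{eqnarray}
Here $a\propto T-T^*$ is nonnegative, $B>0$, $q$ is the wave number of the
layers, $K$ is the bend constant, and $W$ is the anchoring strength of the
bare substrate. The wall imposes $\psi(0)=\psi_0>0$. We set
\begin{eqnarray}
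&&k=q\sqrt{C_\perp/C_\parallel},\qquad f=\psi\sqrt{B/C_\parallel},\qquad
A=k\phi,\qquad \ell=K/W,\nonumber\\
&&t=a/C_\parallel=\xi^{-2},\qquad h=k\tau/K,\qquad
\kappa^2=\frac{KB}{2q^2C_\parallel C_\perp}.
\end{eqnarray}
The Ginzburg parameter $\kappa$ is a constant of the material, and small
$\kappa$ means a type-I smectic. A wall is specified by $f_0=f(0)$ and by
$\ell\in[0,\infty]$, and it defines a microscopic length $\delta=\sqrt2/f_0$.
With $y=A/h$ and $U=tf^2+f^4/2$ one has $F=KG/(2\kappa^2k^2)$, where
\begin{eqnarray}
G&=&E+\kappa^2h^2\Lambda,\qquad E=\int_0^\infty(f'^2+U)\,dz,\nonumber\\
\Lambda&=&\int_0^\infty\Big[\frac{f^2y^2}{\kappa^2}+(y'-1)^2\Big]dz
+\frac{y(0)^2}{\ell}-2y(0).\label{G}
\end{eqnarray}
By an equilibrium we mean any solution of the Euler-Lagrange problem
\begin{eqnarray}
&&f''=(t+f^2+A^2)f,\qquad \kappa^2A''=f^2A,\nonumber\\
&&f(0)=f_0,\quad A(0)=\ell A'(0),\quad f(\infty)=0,\quad A'(\infty)=h.
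\label{EL}
\end{eqnarray}
The wall condition reads $A(0)=0$ for $\ell=0$ and $A'(0)=0$ for
$\ell=\infty$.

In the bulk the tilt is $\phi\simeq(\tau/K)(z-L)$, with
\begin{equation}
L=\lim_{z\to\infty}\Big(z-\frac Ah\Big)
=\int_0^\infty\Big(1-\frac{A'}h\Big)dz-\frac{A(0)}h .\label{L}
\end{equation}
Bulk measurements therefore detect only $L$, and the extrapolation length is
$-L$. A junction placed at $z=\tilde b$ on a rigid layer reproduces this bulk
profile if $\beta=K/(\tilde b-L)$. For comparison, the model of
Ref.~\cite{EFMM} gives
$L=b(1-1/\alpha)+\varepsilon[1-\ln\alpha/(\alpha-1)]$.

We first collect some properties of an arbitrary equilibrium. Equations
(\ref{EL}) imply that $f^2$ is convex and tends to zero, so that $f>0$ and
$f'<0$. The equation for $A$ is linear, with initial data of one sign. Hence
$A$ is positive and convex for $z>0$, and $p=A'$ increases to $h$. Since $A$
grows without bound, $f$ decays at least exponentially. The first integral of
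(\ref{EL}), evaluated at infinity, then gives
\begin{equation}
S^2=U+f^2A^2+\kappa^2(h^2-p^2),\qquad S\equiv-f'.\label{S}
\end{equation}
It follows that $S\ge f^2/\sqrt2$ and $fA<S\le fA+R$, where
$R=(U+\kappa^2h^2)^{1/2}$. Taking $f$ as the independent variable, we have
\begin{equation}
\frac{dA}{df}=-\frac pS,\qquad \frac{dp}{df}=-\frac{f^2A}{\kappa^2S}.
\label{flow}
\end{equation}
Integrating $-f'\ge f^2/\sqrt2$, and then the second of Eqs.~(\ref{flow})
with each bound on $S$, we obtain
\begin{equation}
f\le\frac{\sqrt2}{z+\delta},\qquad 0<h-p<\frac{f^2}{2\kappa^2},\qquad
\kappa^2h\ge\int_0^{f_0}\frac{f^2A(0)}{fA(0)+R}\,df .\label{apriori}
\end{equation}
In particular the integral in (\ref{L}) converges.

Consider now two equilibria with the same $t$ and $h$, possibly at different
walls. Let $\Delta A=A_2-A_1$ and $\Delta p=p_2-p_1$ be taken at equal values
of $f$. In the convex region $A\ge0$, $0\le p\le h$, Eq.~(\ref{S}) shows that
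$\partial_p(p/S)>0$, $\partial_A(A/S)>0$ and $\partial_p(A/S)\ge0$. By the
mean value theorem, with $\sigma=-f$,
\[
\frac{d\Delta A}{d\sigma}=m_1\Delta A+m_2\Delta p,\qquad
\frac{d\Delta p}{d\sigma}=m_3\Delta A+m_4\Delta p,
\]
where the coefficients are continuous, $m_2,m_3>0$ and $m_4\ge0$. Suppose that
at some point both differences are nonnegative and not both zero. Then they
become positive and remain so as $f$ decreases, and $\Delta p$ increases. This
is impossible, because both $p_1$ and $p_2$ tend to $h$. The same holds with
the labels exchanged. Therefore either the two solutions coincide as functions
of $f$, or
\begin{equation}
\Delta A\,\Delta p<0\quad\mbox{at every common value of }f.\label{order}
\end{equation}
For two solutions at the same wall, the boundary condition gives
$\Delta A\,\Delta p\ge0$ at $f_0$. Thus \emph{the equilibrium is unique},
for every $\kappa$.

For $\ell<\infty$ an equilibrium exists and is the absolute minimum of $G$.
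Indeed $G\ge-\kappa^2h^2\ell$, and a minimizing sequence is bounded in $H^1$
on every finite interval. By lower semicontinuity a subsequence converges to a
minimizer, which solves the differential equations and the wall condition.
Finite energy gives $f\to0$ and, since $A'$ is monotonic, $A'\to h$.

Next, let the parameters and the initial data of a sequence of equilibria
converge, with $h$ tending to a positive value. The first two bounds in
(\ref{apriori}) pass to the limit in non-strict form, so the limit is again an
equilibrium. They also give convergence of $L$, by dominated convergence in
(\ref{L}). Together with uniqueness, this proves that $L$ is continuous in all
parameters. The layer melts under torque without jumps or hysteresis, even in
a type-I material.

The case $\ell=\infty$, in which the smectic layer is the only source of
anchoring, follows from the same bounds. The second bound in (\ref{apriori}),
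at $z=0$, requires $\kappa^2h<f_0^2/2$. Conversely, the integral in the third
bound tends to $f_0^2/2$ as $A(0)\to\infty$. If $\kappa^2h<f_0^2/2$, then
$A(0)$ stays bounded as $\ell\to\infty$, so $p(0)\to0$ and the limit is an
equilibrium. The layer alone therefore sustains a torque if and only if
\begin{equation}
\tau<q\sqrt{C_\parallel C_\perp}\,\psi_0^2 .\label{break}
\end{equation}
The third bound also shows that $A(0)\to0$ as $h\to0$, for every $\ell$ and
bounded $t$. Since $A\le A(0)+hz$, the tilt then vanishes uniformly on finite
intervals.

Let us examine how $L$ depends on the parameters. We take $\ell$ finite; the
monotonicity statements extend to $\ell=\infty$ by continuity. Using
$f^2y^2/\kappa^2=yy''$ and integrating by parts in (\ref{G}), one finds that
$\Lambda=L$ at equilibrium. The minimum $G(h)$ is an infimum of affine
functions of $h^2$. It is therefore concave in $h^2$, with slope $\kappa^2L$.
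Consequently $L$ is nonincreasing in $h$, and
\begin{equation}
G(h)-G(0^+)=2\kappa^2\int_0^hL(s)\,s\,ds .\label{GL}
\end{equation}

Now take two equilibria with the same $h$ and $\ell$, the first having the
smaller (or equal) $t$ and the larger (or equal) $f_0$. Assign the pair
$(\max f_i,\min A_i)$, formed at each $z$, to the first problem, and
$(\min f_i,\max A_i)$ to the second. This rearrangement cannot increase the
sum of the terms $tf^2$, nor that of the terms $f^2A^2$, and it leaves the sum
of all other terms unchanged. Both new pairs are thus minimizers, and
uniqueness gives $A_1\le A_2$. Hence $L$ is nonincreasing in $t$ and
nondecreasing in $f_0$.

Finally, take two walls with the same $f_0$ and with $\ell_1<\ell_2$. By
(\ref{order}) we have $A_2>A_1$ and $p_2<p_1$ at equal $f$, so that $S_2>S_1$.
The positions at which the value $f$ is reached differ by
$z_1-z_2=\int_f^{f_0}(S_1^{-1}-S_2^{-1})\,df\ge0$. If $p_{i0}$ denotes the
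value of $p_i$ at the wall, Eq.~(\ref{flow}) gives
$d\Delta A/df\ge p_{10}(S_1^{-1}-S_2^{-1})$. Integrating, and using
$p_{20}<p_{10}<h$, we find
\[
0\le z_1-z_2+\frac{\Delta A(f)}h\le\frac{\Delta A(f_0)}{p_{10}}
=\ell_2\frac{p_{20}}{p_{10}}-\ell_1\le\ell_2-\ell_1 .
\]
In the limit $f\to0$ this becomes
\begin{equation}
0\le L(f_0,\ell_1)-L(f_0,\ell_2)\le\ell_2-\ell_1 .\label{lip}
\end{equation}

The wall can now be eliminated from the problem. The part of an equilibrium
lying beyond a point $z$ is itself the equilibrium at a wall with parameters
$f(z)$ and $r(z)=A(z)/p(z)$. Hence
\begin{equation}
L(f_0,\ell)=z+L\big(f(z),r(z)\big).\label{cut}
\end{equation}
Apply this to a wall $(\tilde f_0,0)$ with $\tilde f_0>f_0$, at the point
where $f=f_0$. That point has $z\le\delta$ by (\ref{apriori}), and (\ref{lip})
gives $L(\tilde f_0,0)\le\delta+L(f_0,0)$. Since $L$ is nondecreasing in
$f_0$, the limit
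\[
L_*(t,h)=\lim_{f_0\to\infty}L(f_0,0)
\]
exists and is uniform in $t$ and $h$. It is thus continuous, and it depends on
the material only through $\kappa$. Using (\ref{lip}) again, we obtain for
every wall, every $t\ge0$ and every $h>0$
\begin{equation}
L_*-\delta-\ell\le L\le L_* .\label{sandwich}
\end{equation}

Near the transition even the term $\ell$ disappears. Fix a wall, put
$\zeta=z+\delta$, and let $(t,h)\to(0,0)$ along any path. The tilt tends to
zero on finite intervals, and $f'(0)\to-f_0^2/\sqrt2$ by (\ref{S}). By
continuous dependence on the initial data, $f\to\sqrt2/\zeta$. The tilt,
normalized by its initial data, tends to an increasing solution of
$A''=\nu(\nu+1)A/\zeta^2$, where $\nu>0$ is defined by
\begin{equation}
\nu(\nu+1)=2/\kappa^2 .\label{nu}
\end{equation}
This solution is proportional to $\zeta^{\nu+1}+D\zeta^{-\nu}$, and only the
constant $D$ depends on the wall. The limit of $r$ is therefore
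$\zeta/(\nu+1)+O(\zeta^{-2\nu})$ at large $\zeta$.

Apply (\ref{cut}) to two different walls, at the points where $f$ has the same
value $\sqrt2/\zeta$. These points tend to $\zeta-\delta$ and
$\zeta-\tilde\delta$, and (\ref{lip}) gives
\[
\limsup_{(t,h)\to(0,0)}\big|(L+\delta)-(\tilde L+\tilde\delta)\big|
=O(\zeta^{-2\nu}).
\]
The left-hand side does not depend on $\zeta$, so it vanishes. Choose for the
second wall $\tilde\ell=0$ and an arbitrarily small $\tilde\delta$. Then
$|\tilde L+\tilde\delta-L_*|\le\tilde\delta$ by (\ref{sandwich}), and we
conclude that
\begin{equation}
L=L_*(t,h)-\delta+o(1)\qquad\mbox{as }(t,h)\to(0,0).\label{main}
\end{equation}
Because $L$ is monotonic in $\ell$, and (\ref{main}) holds for both $\ell=0$
and $\ell=\infty$, the remainder is uniform in $\ell$. \emph{The substrate
anchoring drops out, and the wall enters only through the shift $\delta$.}

It remains to evaluate $L_*$. Consider first $h\to0$ at fixed $t>0$. The
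amplitude tends to the known presmectic profile
\begin{equation}
f=\frac{\sqrt2}{\xi\sinh x},\qquad x=x_0+\frac z\xi,\qquad
\sinh x_0=\frac\delta\xi .\label{sinh}
\end{equation}
It stays below this profile, because $S\ge\sqrt U$. By dominated convergence
in the integral form of $\kappa^2y''=f^2y$, the limit $L_0$ of $L$ can be
computed with (\ref{sinh}). In the variable $w=\coth x$ this equation is
Legendre's equation of degree $\nu$. As $x\to\infty$ one has $P_\nu(w)\to1$
and $Q_\nu(w)=x-H_\nu+o(1)$~\cite{DLMF}, where
\[
H_\nu=\int_0^1\frac{1-s^\nu}{1-s}\,ds
\]
is the harmonic number. Thus $y=\xi(Q_\nu-\rho P_\nu)$ and
$L_0=\xi(H_\nu-x_0+\rho)$. The wall condition is $y+\mu\,dy/dw=0$, with
$\mu=\ell\xi/\delta^2$, and it fixes $\rho$. Using the Wronskian
$P_\nu Q_\nu'-P_\nu'Q_\nu=1/(1-w^2)$, we obtain
\begin{equation}
L_0=\xi\Big(H_\nu-x_0+\frac{Q_\nu}{P_\nu}\Big)
-\frac{\ell}{P_\nu(P_\nu+\mu P_\nu')},\label{L0}
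\end{equation}
where the functions are evaluated at $w=(1+\xi^2/\delta^2)^{1/2}$. At large
$w$ one has $P_\nu\propto w^\nu$ and $Q_\nu\propto w^{-\nu-1}$. The last term
of (\ref{L0}), which contains all the dependence on $W$, therefore vanishes as
$(T-T^*)^\nu$.

Equations (\ref{EL}) with $\ell=0$ are invariant under
$(f,A)\to(sf(sz),sA(sz))$ and $(t,h,f_0)\to(s^2t,s^2h,sf_0)$. Hence
$L_*(s^2t,s^2h)=L_*(t,h)/s$, and $L_*/\xi$ is a function of $h\xi^2$ and
$\kappa$ alone. By (\ref{sandwich}) the limits $f_0\to\infty$ and $h\to0$
commute, so (\ref{L0}) gives the first of the two limiting laws
\begin{equation}
L_*(t,0^+)=H_\nu\,\xi,\qquad L_*(0,h)=c(\kappa)\,h^{-1/2}.\label{limits}
\end{equation}
The second follows from the scaling property. Monotonicity shows that $L_*$
never exceeds either of them.

The crossover between these laws can be bounded explicitly. Let $\ell=0$ and
$u=1-p/h\in(0,1)$. Equation (\ref{S}) gives
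$S^2\ge U+\kappa^2h^2u(2-u)\ge u^2R^2$, so that
$L=\int_0^{f_0}(u/S)\,df\le\int_0^{f_0}df/R$. In the other direction, the
quantity $\kappa^2p^2-f^2A^2$ is positive at the wall and has derivative
$-2ff'A^2\ge0$. Hence $S\le R$ and $A\le\kappa h/f$. Since $z-A/h$ increases
to $L$, for any $f_1<f_0$ we have
\[
L\ge\int_{f_1}^{f_0}\frac{df}R-\frac\kappa{f_1}
\ge\int_0^{f_0}\frac{df}R-\frac{f_1}{\kappa h}-\frac\kappa{f_1}.
\]
Choosing $f_1=\kappa\sqrt h$ and letting $f_0\to\infty$, we obtain
\begin{equation}
I-\frac2{\sqrt h}\le L_*\le I,\qquad
I=\int_0^\infty\frac{df}R=\frac{2^{1/4}}{\sqrt{\kappa h}}\,
{\bf K}\Big(\frac12-\frac{t}{2\sqrt2\,\kappa h}\Big).\label{elliptic}
\end{equation}
Here ${\bf K}(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$. For small
$\kappa$, both $H_\nu$ and the value of $I\sqrt h$ at $t=h$ equal
$\ln(1/\kappa)+O(1)$. Use (\ref{elliptic}) for $h\ge t$, and
$L_*(t,t)\le L_*\le H_\nu\xi$ for $h\le t$. It follows that the ratio of $L_*$
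to $\min(I,H_\nu\xi)$ tends to one as $\kappa\to0$, uniformly in temperature
and torque.

For larger $\kappa$ two further bounds are needed. Again let $\ell=0$, so that
$A\le h\zeta$, and suppose $t\le h$. The function
$g=\sqrt2\,e^{-h\zeta^2/2}/\zeta$ satisfies $g\le f$ at the wall and
$g''=(2/\zeta^2+h+h^2\zeta^2)g$. At a positive maximum of $g-f$ we would have
$g''>f''$, which is impossible. Hence $f\ge g$. Let
$v=\int_1^\infty e^{-sh\zeta^2}ds/s$, for which $v'=-\zeta g^2$. Integration
by parts, the Cauchy-Schwarz inequality and $\Lambda=L$ give
\[
\Big(\int v\,dz\Big)^2=\Big(\int[v(1-y')-v'y]\,dz\Big)^2
\le L\int(v^2+\kappa^2\zeta^2g^2)\,dz .
\]
As $\delta\to0$, the integrals of $v$ and of $\zeta^2g^2$ tend to
$\sqrt{\pi/h}$, and that of $v^2$ tends to $4\ln(1+\sqrt2)\sqrt{\pi/h}$. For
$h<t$ we use $L_*(t,h)\ge L_*(t,t)$. In all cases, then,
\begin{equation}
L_*\ge\frac{\sqrt\pi}{\kappa^2+4\ln(1+\sqrt2)}\,\min(\xi,h^{-1/2}).
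\label{lower}
\end{equation}
Thus $L_*$ diverges on every approach to $t=h=0$, and it is the dominant term
in (\ref{main}).

For an upper bound at $t=0$, write
$E=\sqrt2f_0^3/3+\int(f'+f^2/\sqrt2)^2dz$, which shows that
$G(0^+)\ge\sqrt2f_0^3/3$. As a trial state take the profile (\ref{sinh}), with
$\xi$ replaced by an arbitrary length $1/m$, together with its tilt $y$. Then
$f'+f^2/\sqrt2=-\sqrt2m^2/(1+\cosh x)$, and the integral of its square is at
most $2m^3/3$. Letting $f_0\to\infty$ in (\ref{GL}) yields
\[
\tfrac43\kappa^2c\,h^{3/2}\le\tfrac23m^3+\kappa^2h^2H_\nu/m .
\]
The best choice is $m^4=\kappa^2h^2H_\nu/2$. Combining the result with
(\ref{elliptic}) and (\ref{lower}), we have for every $\kappa$
\begin{equation}
\max\Big\{\frac{c_0}{\sqrt\kappa}-2,\
\frac{\sqrt\pi}{\kappa^2+4\ln(1+\sqrt2)}\Big\}\le c(\kappa)\le
\frac{\min\{c_0,\ 2^{1/4}H_\nu^{3/4}\}}{\sqrt\kappa},\label{cbounds}
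\end{equation}
where $c_0=2^{1/4}{\bf K}(1/2)\simeq2.205$. Hence $c\sqrt\kappa\to c_0$ as
$\kappa\to0$. For sufficiently large $\kappa$, the product $c\kappa^2$ lies
between $1.77$ and $2.91$.

These results fix the temperature dependence of the surface energy. Referred
to the wall, the effective anchoring strength is $W_{\rm eff}=-K/L$. At
vanishing torque and fixed $\psi_0$, the length $L$ grows monotonically on
cooling, from about $-\ell$ to $H_\nu\xi$. For finite $W$, therefore,
$W_{\rm eff}$ first increases, passes through a pole when $L=0$, and then
approaches zero as $-K/(H_\nu\xi)$. This confirms the exponent $1/2$ of
Ref.~\cite{EFMM} and supplies the amplitude. The non-monotonic behavior of
$W_{\rm eff}$ comes from the motion of the anchoring plane through the
reference plane. A negative $W_{\rm eff}$ signals no instability, since the
state is the absolute minimum of $F$.

At any nonzero torque the growth of $L$ stops, and $W_{\rm eff}$ does not
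vanish at $T^*$. The tilt extrapolated to the wall is $\phi_e=-\tau L/K$, and
the equivalent surface energy $f_s$ is defined by $\tau=df_s/d\phi_e$. At
$T^*$, Eqs.~(\ref{main}) and (\ref{limits}) give, to leading order in the
torque,
\begin{equation}
L\simeq c(\kappa)\sqrt{\frac K{k\tau}},\qquad
f_s\simeq-\frac{kK}{3c(\kappa)^2}\,|\phi_e|^3 .\label{cubic}
\end{equation}
No quadratic surface energy can describe the wall at this temperature, however
small the distortion.

To estimate the effect, take $K=7\times10^{-7}$~dyn and $\xi=1000$~\AA, as in
Ref.~\cite{EFMM}, and $\kappa=1$, for which $\nu=H_\nu=1$. At vanishing torque
$L\simeq1000$~\AA\ and $|W_{\rm eff}|\simeq0.07$~erg/cm$^2$. In a cell of
thickness $d\gg L$ with total tilt $\Phi$, one has $h\simeq k\Phi/d$. For
$d=50\,\mu$m, $\Phi=0.1$ and $k=0.5$~nm$^{-1}$, this gives
$h^{-1/2}=1\,\mu$m. The saturation value of $L$ is then $c(\kappa)$
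micrometers, and it varies as $(d/\Phi)^{1/2}$. This dependence on the imposed
distortion is absent from any model with a prescribed elastic profile. The
tilt inside the layer is of order $\sqrt h/k\sim10^{-3}$, so the small-angle
form of (\ref{F}) is well justified.

We finally compare these results with related work. The equivalence between a
position-dependent elastic constant and a surface energy goes back to Yokoyama
{\it et al.}~\cite{Yokoyama}. Coupled smectic and director profiles at a wall
were computed numerically, without an applied torque, by Stelzer and
Bernhard~\cite{Stelzer}, and director fluctuations in a presmectic film were
studied by Ziherl~\cite{Ziherl}. The existence of surface smectic states was
treated rigorously in Ref.~\cite{Fournais}, for chiral materials below the
transition.

Equations (\ref{EL}) are also the Ginzburg-Landau equations of a
superconductor, and several ingredients have precedents in that field. Linear
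screening by an induced order parameter is familiar from the proximity
effect~\cite{Deutscher} and from twinning-plane
superconductivity~\cite{Buzdin}, where the profile (\ref{sinh}) also occurs.
Equation (\ref{L0}) is a calculation of this standard kind. The
small-$\kappa$ picture of a field-free sheath with a sharp edge, which
underlies the integral $I$, is used in the theory of wetting in type-I
superconductors~\cite{Indekeu}. Existence and uniqueness of the free
normal-superconducting interface were established in Ref.~\cite{Chapman}. What
is added here is the nonlinear problem at a wall with arbitrary anchoring, for
every $\kappa$. To our knowledge the threshold (\ref{break}), the
wall-independent law (\ref{main}), the bounds (\ref{elliptic}) and
(\ref{cbounds}), and the cubic energy (\ref{cubic}) have not been obtained
before.

All statements refer to the one-dimensional mean-field energy (\ref{F}).
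Critical fluctuations, which renormalize $K$ and change the exponent of $\xi$,
are not included. If $\psi_0$ is free to respond to the torque, the bounds
(\ref{sandwich}) still hold with its actual value, but uniqueness is not
claimed. The threshold (\ref{break}) is approached at large wall tilts, where
(\ref{F}) is only indicative. We have not found $c(\kappa)$ in closed form at
finite $\kappa$.

Within these limits, the dominance of the smectic-nematic interface over the
substrate, suggested by the estimate of Ref.~\cite{EFMM}, becomes an exact
statement near $T^*$. The anchoring is then governed by bulk constants and by
the applied torque.

\begin{thebibliography}{99}
\bibitem{book} P. G. de Gennes and J. Prost, {\it The Physics of Liquid
Crystals}, 2nd ed. (Clarendon, Oxford, 1993).
\bibitem{Jerome} B. J\'er\^ome, Rep. Prog. Phys. {\bf 54}, 391 (1991).
\bibitem{AlsNielsen} J. Als-Nielsen, F. Christensen, and P. S. Pershan, Phys.
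Rev. Lett. {\bf 48}, 1107 (1982).
\bibitem{presmectic} P. G. de Gennes, Langmuir {\bf 6}, 1448 (1990).
\bibitem{Rosenblatt} C. Rosenblatt, Phys. Rev. Lett. {\bf 53}, 791 (1984).
\bibitem{Zakharov} A. V. Zakharov and J. Thoen, Eur. Phys. J. E {\bf 9}, 461
(2002).
\bibitem{Stelzer} J. Stelzer and R. Bernhard, arXiv:cond-mat/0007040.
\bibitem{Shioda} T. Shioda, B. Wen, and C. Rosenblatt, Phys. Rev. E {\bf 67},
041706 (2003).
\bibitem{EFMM} L. R. Evangelista, S. Fontanini, L. C. Malacarne, and R. S.
Mendes, arXiv:cond-mat/9809273.
\bibitem{analogy} P. G. de Gennes, Solid State Commun. {\bf 10}, 753 (1972).
\bibitem{Wang} R. Wang, I. M. Syed, G. Carbone, R. G. Petschek, and C.
Rosenblatt, Phys. Rev. Lett. {\bf 97}, 167802 (2006).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions},
Secs.~14.2 and 14.8.
\bibitem{Yokoyama} H. Yokoyama, S. Kobayashi, and H. Kamei, J. Appl. Phys.
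{\bf 61}, 4501 (1987).
\bibitem{Ziherl} P. Ziherl, Phys. Rev. E {\bf 61}, 4636 (2000).
\bibitem{Fournais} S. Fournais, A. Kachmar, and X.-B. Pan, arXiv:1602.06241.
\bibitem{Deutscher} G. Deutscher and P. G. de Gennes, in {\it
Superconductivity}, edited by R. D. Parks (Dekker, New York, 1969), Vol.~2.
\bibitem{Buzdin} I. N. Khlyustikov and A. I. Buzdin, Adv. Phys. {\bf 36}, 271
(1987).
\bibitem{Indekeu} J. O. Indekeu and J. M. J. van Leeuwen, Phys. Rev. Lett.
{\bf 75}, 1618 (1995).
\bibitem{Chapman} S. J. Chapman, S. D. Howison, J. B. McLeod, and J. R.
Ockendon, Proc. R. Soc. Edinburgh A {\bf 119}, 117 (1991).
\end{thebibliography}

\end{document}
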